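\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\Ot}{\widetilde O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}

\title{Decomposing Persistence Modules with Thin Summands\\ in Matrix Multiplication Time}
\author{Claude}
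\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a finitely presented two-parameter persistence module over a finite field can be decomposed into indecomposables in randomised time $r^{O(1)}\Ot(n^\omega)$. Here $n$ is the size of the presentation, $\omega$ is the exponent of matrix multiplication, and $r$ is the largest pointwise dimension of an \emph{indecomposable summand}. The module itself may have pointwise dimension of order $n$, its summands may be arbitrarily large, and any number of generators and relations may share a degree. For $r=n^{o(1)}$ the bound is essentially that of one-parameter persistence, and the exponent $\omega$ is optimal already for $r=1$. In particular, we decide interval-decomposability in time $\Ot(n^\omega)$, where the previous bound was cubic.

For any number of parameters we obtain the same running time with $r$ replaced by the largest number of generators and relations of an indecomposable summand.
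\end{abstract}

\section{Introduction}

A one-parameter persistence module can be split into its bars in the time needed to multiply two matrices \cite{MMS,MS}. With two or more parameters the indecomposable summands can no longer be classified, and the known algorithms for finding them have much higher worst-case cost. The algorithm of Dey and Xin \cite{DX} needs $O(n^{2\omega+1})$ operations for distinctly graded presentations of size $n$. Its extension \textsc{aida} by Dey, Jendrysiak and Kerber \cite{DJK} accepts all presentations, at a price exponential in the number of relations sharing a degree.

Nevertheless, \textsc{aida} handles presentations with hundreds of thousands of generators. Its authors attribute this to the summands found in data, which tend to be small, or else large but of low pointwise dimension. They prove one bound of this kind, namely $O(n^3)$ when every summand is an interval. This suggests a basic question: if the summands of a module are simple, is finding them as cheap as computing a barcode? We show that it is.

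\subsection*{Contributions}

The \emph{thickness} of a module is its largest pointwise dimension. Let $X$ be a module over a finite field, given by a minimal presentation with $n$ generators and relations. Among the indecomposable summands of $X$, let $r$ be the largest thickness and $s$ the largest number of generators and relations. Our algorithms need to know neither number.
\begin{itemize}
\item For two parameters, $X$ can be decomposed in time $r^{O(1)}\Ot(n^\omega)$ (Theorem~\ref{thm:main}). Isomorphism can be tested in the same time, and interval-decomposability in time $\Ot(n^\omega)$ (Corollary~\ref{cor:interval}).
\item For any number of parameters, $X$ can be decomposed in time $s^{O(1)}\Ot(n^\omega)$ (Theorem~\ref{thm:small}).
\item Already for $r=1$ and $s=2$, decomposition is as hard as matrix multiplication (Proposition~\ref{prop:lower}).
\end{itemize}
One may take any $\omega>9/4$ \cite{OAI,ABZ}, so over a fixed field and for bounded $r$ the running time is $O(n^{2.26})$. The algorithms are randomised. We have not optimised the powers of $r$ and $s$, and we claim no improvement when these numbers are large powers of $n$.

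The endomorphisms of $X$ solve a linear system in about $n^2$ unknowns. Once the summands are known, this system falls apart into one small system for each pair of summands. We impose the equations in an order for which this remains true throughout. The order is that of recursive Gaussian elimination, and the recursion depends on the invariant subspaces of the algebra computed so far. Repeated degrees can make the recursion very unbalanced, and a main part of the proof bounds its depth in terms of $r$.

Large thin summands need two more ideas. First, there are few maps between thin barcodes, however many bars they have. We therefore work with the vertical slices of $X$ instead of its presentation matrix. Second, on a vertical strip containing $\ell$ generators and relations, $X$ is constant up to a summand of size $O(r\ell)$. This allows divide and conquer along the first parameter.

\subsection*{Related work}

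\subparagraph{Classical Techniques.}
Modules over finite-dimensional algebras over a finite field can be decomposed in polynomial time \cite{CGK,LS}. These methods start from the endomorphism algebra, whose computation by elimination costs $O(n^{2\omega})$. Reducing a matrix problem one piece at a time, while keeping track of the stabiliser of the reduced part, is the idea of Belitskii's algorithm; see \cite{Ser}. Section~\ref{sec:stab} can be read as a block-recursive form of it. Lemma~\ref{lem:fitting} is a version of a method of Eberly and Giesbrecht \cite{EG}.

\subparagraph{Previous Results for Multiparameter Persistence Modules.}
Maintaining indecomposable blocks, and merging them when an entry cannot be cleared, is the strategy of \cite{DX,DJK}. Dey and Lavrenko \cite{DL} remove the exponential factor from \textsc{aida} by reducing to the distinctly graded case, which they then solve in $O(n^{2\omega+1})$ operations. Jendrysiak \cite{Jen} uses thickness to accelerate the computation of homomorphisms. Dey, Lavrenko and Mukherjee \cite{DLM} compute a minimal presentation of the homology of a free bigraded chain complex of rank $n$ in time $O(n^\omega)$. Theorem~\ref{thm:main} therefore also bounds the whole computation from a one-critical bifiltration to its indecomposables.

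\subparagraph{Previous Results for Interval-Decomposability.}
Tests were given in \cite{ABENY,DKM,KR,DJK}, and the best bound we know of is the cubic one in \cite{DJK}. Viewing a two-parameter module as a sequence of barcodes joined by matrices is also the basis of graphcodes \cite{KR}.

\subsection*{Outline.}
\begin{itemize}
\item Section~\ref{sec:prelim} fixes notation and lists the tools we use.
\item Section~\ref{sec:block} explains how to compute with an algebra whose blocks are thin.
\item Section~\ref{sec:stab} contains the recursive reduction and the result for small summands.
\item Section~\ref{sec:two} treats two-parameter modules with thin summands.
\end{itemize}

\section{Persistence Modules and their Presentations}\label{sec:prelim}

\subsection{Presentations}

\subparagraph{Notation.}
\begin{itemize}
\item $\K=\mathbb F_q$ is a finite field, $A=\K[x_1,\dots,x_d]$ and $\m=(x_1,\dots,x_d)$.
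\item Persistence modules are finitely presented $\Z^d$-graded $A$-modules.
\item For lists $G,R$ of degrees, $A^G$ is the free module on $G$. The space $\K^{G\times R}$ of \emph{graded matrices} consists of the $M$ with $M_{ij}=0$ unless $G(i)\le R(j)$.
\item A matrix $M\in\K^{G\times R}$ presents $A^G/\im M$ and has \emph{size} $|G|+|R|$. It is \emph{minimal} if $\im M\subset\m A^G$ and its columns generate $\im M$ minimally.
\end{itemize}

\begin{definition}
To \emph{decompose} a minimal presentation $M$ is to compute an invertible $Q\in\K^{G\times G}$ and a minimal presentation $M'$ with $\im M'=\im(QM)$, such that $M'$ is block diagonal up to reordering and every block presents an indecomposable module.
\end{definition}

\subparagraph{Model of Computation.}
We count operations in $\K$ and comparisons of degrees. We fix $\omega\in[2,3]$ such that $m\times m$ matrices can be multiplied in time $O(m^\omega)$. The symbol $\Ot$ hides factors polynomial in $\log n$ and $\log q$, where $n$ is the size of the original input. Correctness and running time hold \emph{with high probability}, that is, with probability $1-n^{-c}$ for any prescribed $c$. We use the following algorithms.
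\begin{enumerate}[label=(T\arabic*)]
\item An $m'\times m$ matrix with $m'\le m$, or its transpose, can be factored into an invertible lower triangular, a partial permutation and an invertible upper triangular matrix in time $\Ot(mm'^{\,\omega-1})$ \cite{DPS}. This solves linear systems and finds the lexicographically first column basis. After sorting by degree, it also gives the barcode of a one-parameter presentation, with the change of generators.
\item The primary rational canonical form of an $m\times m$ matrix, with a transformation matrix, can be found in time $\Ot(m^\omega)$. One computes the Frobenius form \cite{Sto} and factors the invariant factors \cite[Chapter 14]{GG}.
\item The radical of a matrix algebra over a finite field can be computed in polynomial time \cite{Ron}.
\end{enumerate}

\subsection{Barcodes}

A \emph{barcode} $V$ is a one-parameter module given as a direct sum of bars $[a,b)$ with $b\le\infty$. We write $|V|$ for the number of bars. A vector space is regarded as a barcode whose bars all equal $[0,\infty)$, so that its thickness is its dimension.

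The space of maps from $[a,b)$ to $[a',b')$ is $\K$ if $a'\le a<b'\le b$, and zero otherwise. A morphism of barcodes is thus a matrix supported on these \emph{admissible} positions. To compose or invert morphisms, one multiplies or inverts the matrices and erases the other positions. If the bars are sorted lexicographically, every endomorphism is block upper triangular, with one diagonal block for each group of equal bars.

\begin{lemma}\label{lem:sparse}
Let $V$ and $V'$ have thickness at most $\tau$. Then every row and every column of a morphism $V\to V'$ has at most $\tau$ admissible positions. In particular, there are at most $\tau\min(|V|,|V'|)$ of them.
\end{lemma}
\begin{proof}
All possible targets of $[a,b)$ contain $a$. All possible sources of $[a',b')$ contain $b'-1$, or all large integers if $b'=\infty$.
\end{proof}

\subsection{Idempotents}

All algebras are finite-dimensional, and subalgebras contain the identity. An idempotent $e\in\Lambda$ is primitive if and only if $e\Lambda e$ is local. We use three standard facts; see \cite[Chapter I]{ASS}. Let $1=\sum_b e_b$ be a sum of orthogonal primitive idempotents of $\Lambda$.
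\begin{enumerate}[label=(I\arabic*)]
\item Any two such sums are conjugate up to order. Hence, for a subalgebra $\Gamma\subset\Lambda$, each primitive idempotent of $\Lambda$ is conjugate to a summand of a primitive idempotent of $\Gamma$.
\item A surjection of algebras sends each $e_b$ to zero or to a primitive idempotent. If it kills no $e_b$, its kernel is nilpotent.
\item Each $e_b$ acts nontrivially on exactly one simple module, up to isomorphism. A simple module has the form $S\cong D^\mu$ for a finite field $D\supset\K$. The algebra acts on it as $\Mat_\mu(D)$, and the $e_b$ with $e_bS\ne0$ act as the diagonal matrix units.
\end{enumerate}

\section{Algebras in Block Form}\label{sec:block}

\begin{definition}
Let $V$ be a barcode. A subalgebra $\Lambda\subset\End(V)$ is \emph{in block form} if we are given
\begin{itemize}
\item a partition of the bars into \emph{blocks} $b$ whose projections $e_b$ are primitive idempotents of $\Lambda$, and
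\item a basis of each $\Lambda_{bc}:=e_b\Lambda e_c$.
\end{itemize}
A block is \emph{visible} in a subquotient $S$ if $e_bS\neq0$. A change of basis is \emph{blockwise} if it is an automorphism of $V$ commuting with all $e_b$; it need not lie in $\Lambda$.
\end{definition}

In the next two lemmas $|V|=m$ and every $e_bV$ has thickness at most $\tau$.

\subsection{Linear Algebra on Blocks}

\begin{lemma}\label{lem:pairs}
Each of the following takes time $\tau^{O(1)}\Ot(m^\omega)$, even if the $e_b\in\Lambda$ are not primitive:
\begin{enumerate}[label=(\alph*)]
\item performing a blockwise change of basis;
\item computing the subalgebra that preserves a given summand spanned by bars;
\item computing the image of $\Lambda$ on an invariant subquotient spanned by bars, and a uniformly random preimage of an element of that image;
\item drawing a uniformly random element of $\Lambda$.
\end{enumerate}
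\end{lemma}
\begin{proof}
Each task is done separately for each pair $(b,c)$. By Lemma~\ref{lem:sparse}, an element of $\Lambda_{bc}$ has at most $N_{bc}=\tau\min(|b|,|c|)$ coordinates. Composing it with an endomorphism of $e_bV$ or $e_cV$ costs $O(\tau)$ per coordinate. The rest is linear algebra in dimension $N_{bc}$, and
\[
\sum_{b,c}N_{bc}^\omega\le\tau^\omega\sum_{b,c}(|b||c|)^{\omega/2}=\tau^\omega\Big(\sum_b|b|^{\omega/2}\Big)^2\le\tau^\omega m^\omega. \qedhere
\]
\end{proof}

\subsection{Composition Series}

Call an invariant subquotient \emph{simple} if all its bars are equal and $\Lambda$ acts irreducibly on their multiplicity space. We identify it with that space. A \emph{composition series} is a flag of invariant summands with simple factors.

\begin{lemma}\label{lem:series}
Let $\Lambda$ be in block form. In time $\tau^{O(1)}\Ot(m^\omega)$ we can find a blockwise change of basis after which $V$ has a composition series spanned by initial segments of the bars.
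\end{lemma}
\begin{proof}
Sorting the bars gives an invariant flag whose factors consist of equal bars. Let $H=\bigoplus H_b$ be the multiplicity space of one factor, so that $\dim H_b\le\tau$. Replace $\Lambda$ by its image on $H$. Doing this for all factors costs $\tau^{O(1)}\sum N_{bc}^2$.

Compute the radical $J$ of $\Lambda$ componentwise: $J_{cc}$ by (T3), and $J_{bc}=\{\lambda\in\Lambda_{bc}:\Lambda_{cb}\lambda\subset J_{cc}\}$. For a submodule $S=\bigoplus S_b$ of $H$ put
\[
S_c^+=\bigcap_b\{v\in H_c: J_{bc}v\subset S_b\}.
\]
Then $(\bigoplus S_c^+)/S$ is the socle of $H/S$. For $v\in S_c^+\setminus S_c$, the module $(S+\Lambda v)/S$ is a semisimple quotient of $\Lambda e_c$, hence simple. Start with $S=0$ and repeatedly replace $S$ by $S+\Lambda v$.

Keep each intersection in a balanced binary tree. Every $S_b$ grows at most $\tau$ times, and each time this causes $\Ot(\dim H)$ operations on spaces of dimension at most $\tau$. The total is $\tau^{O(1)}\Ot((\dim H)^2)$.
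\end{proof}

The description in (I3) is explicit for a simple factor $S$. Fix a visible block $b_0$. Then $D$ is the algebra induced by $\Lambda_{b_0b_0}$ on $e_{b_0}S$, and $[D:\K]\le\tau$. For any other visible block $b$, a basis element of $\Lambda_{bb_0}$ that is nonzero on $S$ identifies $e_bS$ with $e_{b_0}S\cong D$.

\subsection{Idempotents from Random Elements}

\begin{lemma}[cf.\ \cite{EG}]\label{lem:fitting}
Let $\Gamma\subset\Mat_m(\K)$ be a subalgebra, with $m\le n^{O(1)}$. Suppose we have $O(\log n)$ independent random elements of $\Gamma$ that are uniform modulo the radical. In time $\Ot(m^\omega)$ we can compute an invertible matrix $B$ and a partition of its columns such that, with high probability, the associated projections are primitive idempotents of $\Gamma$.
\end{lemma}
\begin{proof}
Start with the idempotent $1$. For each sample $\varphi$, replace every current idempotent $f$ by the projections onto the primary components of $f\varphi f$ on $\im f$. These lie in $f\Gamma f$, and by (T2) one round costs $\Ot(m^\omega)$. If $f$ is a sum of $N$ primitive idempotents, give it the potential $N(N-1)$. It suffices to show that each round multiplies the expected potential by at most $1-\varepsilon$, where $\varepsilon=1/256$.

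Modulo its radical, $f\Gamma f$ is $\prod_i\Mat_{\mu_i}(D_i)$ with $\sum\mu_i=N$. The components $\varphi_i$ of $f\varphi f$ are independent and uniform. For an irreducible $\pi\in\K[x]$, let $N_{\pi,i}$ be the $D_i$-dimension of the $\pi$-primary part of $\varphi_i$. The new idempotent for $\pi$ is a sum of $\sum_iN_{\pi,i}$ primitive ones. We claim that
\begin{equation}\label{eq:anti}
\mathbb E\,N_{\pi,i}\le(1-\varepsilon)\mu_i\quad\text{for each }\pi,\qquad
\mathbb E\sum_\pi N_{\pi,i}(N_{\pi,i}-1)\le(1-\varepsilon)\mu_i(\mu_i-1).
\end{equation}
By independence, the first inequality gives $\mathbb E\sum_\pi N_{\pi,i}N_{\pi,j}\le(1-\varepsilon)\mu_i\mu_j$ for $i\neq j$. Adding the second inequality proves the lemma.

Drop the index $i$. For $\mu=1$, \eqref{eq:anti} holds because $\pi$ has at most $[D:\K]\le|D|/2$ roots in $D$. For $\mu\ge2$ it suffices that, with probability at least $1/64$, all $N_\pi$ are at most $3\mu/4$. By Reiner's formula \cite{Rei}, each monic polynomial of degree $\mu$ over $D$ is the characteristic polynomial of $\varphi$ with probability at least $|D|^{-\mu}\prod_{j\ge1}(1-|D|^{-j})\ge|D|^{-\mu}/4$. So we need $1/16$ of these polynomials to force the event.

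For $\mu=2$, a quarter of them have two roots in $D$ that are not conjugate over $\K$. For $\mu\ge3$, take those with an irreducible factor of degree $k\in(\mu/2,3\mu/4]$. They force the event, since all irreducible factors over $D$ of one $\pi$ have the same degree. There are at least $\mu/8$ such $k$ and at least $|D|^k/(2k)$ monic irreducibles of degree $k$, so the proportion is at least $1/16$.
\end{proof}

\section{A Recursive Reduction Algorithm}\label{sec:stab}

\begin{definition}
An \emph{instance} $(\Lambda,V,U,C)$ consists of an algebra $\Lambda\subset\End(V)$ in block form, a $\Lambda$-invariant summand $U$ spanned by bars, and a complement $C$ of $U$ in $V$. We identify $W=V/U$ with the span of the other bars, so that $C$ is the graph of a morphism $T\colon W\to U$. We call $U$ and $W$ the \emph{sides} of the instance. Its \emph{stabiliser} is
\[
\Gamma=\{\lambda\in\Lambda:\lambda C\subset C\}.
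\]
The instance is \emph{$r$-thin} if $fU$ and $fW$ have thickness at most $r$ for every primitive idempotent $f\in\Gamma$. To \emph{solve} it is to find a unit $g\in\Lambda$, and a way of merging the blocks, that put the stabiliser $g\Gamma g^{-1}$ of $gC$ in block form.
\end{definition}

If $\Lambda$ also preserves the span of the bars of $W$, then $\Gamma$ is given by $\lambda_UT=T\lambda_W$. The general form is needed in the recursion.

\begin{theorem}\label{thm:core}
An $r$-thin instance with $m$ bars can be solved in time $r^{O(1)}\Ot(m^\omega)$, without knowing $r$.
\end{theorem}

We describe three subroutines. Each of them undoes its blockwise changes of basis before returning.

\subsection{Cutting into Windows}

\subparagraph{\texttt{Cut}.}
We are given invariant flags $0=U_0\subset U_1\subset U_2\subset U_3=U$ and $0=W_0\subset W_1\subset W_2\subset W_3=W$ spanned by bars. They divide $T$ into nine \emph{windows} $T_{ij}$. Let $C_j\subset C$ be the preimage of $W_j$. We visit the windows for $j=1,2,3$ and, for each $j$, for $i=3,2,1$. On reaching $(i,j)$ the following holds.
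\begin{quote}
$(\ast)$ The current algebra $\Lambda$ consists of those elements of the initial algebra that preserve $C_{j-1}$ and $U_i+C_j$. It is in block form, and $T$ is zero on all earlier windows.
\end{quote}
This is true at the start, because $U_3+C_j$ is the preimage of $W_j$ in $V$. By $(\ast)$, the subquotient
\[
V'=(U_i+C_j)/(U_{i-1}+C_{j-1})
\]
is invariant and spanned by bars. We process the window as follows.
\begin{enumerate}
\item Compute the image $\Lambda'$ of $\Lambda$ on $V'$. Let $C'$ be the image of $C_j$, and solve $(\Lambda',V',U_i/U_{i-1},C')$ recursively. Let $g'$ be the resulting unit.
\item Let $e$ be the sum of the idempotents of the blocks visible in $V'$. Lift $g'$ to $e\Lambda e$ and add $1-e$ to obtain $g$. Replace $C$ by $gC$, and merge the visible blocks as the recursive call did.
\item The window $T_{ij}$ now commutes with the block idempotents. Make it zero by the blockwise change of basis $v\mapsto v+T_{ij}v$. Replace $\Lambda$ by the subalgebra preserving $U_{i-1}+C_j$.
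\end{enumerate}

By (I2), $\Lambda'$ is in block form and the kernel of $e\Lambda e\to\Lambda'$ is nilpotent. Hence $g$ is a unit. It lies in $\Lambda$, so it preserves the subspaces in $(\ast)$. The new algebra is the preimage of the stabiliser of $g'C'$. For a merged block, its new corner algebra is therefore an extension of a local algebra by a nilpotent ideal, and so is local. The corner algebras of invisible blocks do not change.

Thus $(\ast)$ holds for the next window. After the last window, $\Lambda$ is the stabiliser of the current $C$. We return it with the product of the units $g$.

\subsection{Trimming a Long Side}

Write $u=|U|$ and $w=|W|$, and let $\tau$ be the largest thickness of any $e_bU$ or $e_bW$.

\subparagraph{\texttt{Trim}.}
Suppose that $u>8\tau w$ and that a composition factor $S\cong D^\mu$ of $U$ has more than $u/2$ bars. No other factor of $U$ or $W$ is as large. By (I3), the blocks visible in $S$ are therefore visible nowhere else. If $e$ is the sum of their idempotents, then $eV\cong S$ and $e\Lambda e=\Mat_\mu(D)$.

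The columns of $eT$ span a $D$-subspace of dimension at most $w$. Choose $h\in\mathrm{GL}_\mu(D)$ moving it into the first $w$ coordinates, and replace $C$ by $(h+1-e)C$. The other $\mu-w$ blocks now satisfy $e_bC=0$, so their idempotents lie in the stabiliser and are primitive there. Let $f$ be the sum of all remaining block idempotents. Solve $(f\Lambda f,fV,fU,fC)$ recursively, extend the resulting unit by $1-f$, and compute the stabiliser by Lemma~\ref{lem:pairs}. The recursive instance has
\[
|fU|\le u/2+\tau w\le 5u/8.
\]

The case $w>8\tau u$ is symmetric. There the $u$ rows of $Te$ are $\K$-linear forms on $D^\mu$, and each vanishes on a $D$-hyperplane. So we can arrange that $Te_b=0$, that is $e_bV\subset C$, for all but $u$ of the blocks visible in $S$.

\subsection{Simple Sides}

\subparagraph{\texttt{Simple}.}
Suppose that $U$ and $W$ are simple and $T\neq0$. Then every position of $T$ is admissible, and we may treat $V$ as a vector space. Let $\bar\Lambda$ be the image of $\Lambda$ in $\End(U)\times\End(W)$ and let $J$ be the kernel, so that $J^2=0$.

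\emph{Case 1: both sides have $D=\K$.} Then $\Hom_\K(W,U)$ is a simple $\bar\Lambda$-bimodule containing $J$. There are three possibilities.
\begin{enumerate}[label=(\roman*)]
\item $J=\Hom_\K(W,U)$. The unit $g=1-T$ lies in $\Lambda$ and makes $T$ zero. No blocks merge.
\item $J=0$ and $U\not\cong W$. No block is visible on both sides, and $\Lambda=\Mat_u(\K)\times\Mat_w(\K)$. Turn $T$ into a partial permutation matrix and merge the matched pairs of blocks. All corner algebras are then $\K$.
\item $J=0$ and $U\cong W$. Then $\Lambda\cong\Mat_u(\K)$, and each block has one bar on each side. Transport the basis of one block $b_0$ to the others by nonzero elements of $\Lambda_{bb_0}$. In this basis $\Lambda$ acts by the matrices $\operatorname{diag}(\lambda,\lambda)$, and $\Gamma$ is the centraliser of the new $T$. Put $T$ into primary rational canonical form and merge along its cyclic blocks. Their centralisers $\K[x]/(\pi^k)$ are local.
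\end{enumerate}

\emph{Case 2: one side has $D\neq\K$.} Extend scalars to $D$. Bring $\Lambda\otimes D$ into block form by applying Lemma~\ref{lem:fitting} to each $\Lambda_{bb}\otimes D$, and solve the extended instance recursively. Its stabiliser is $\Gamma\otimes D$, from which we can now sample uniformly. Applying a fixed nonzero $\K$-linear form $D\to\K$ to all entries gives uniform samples of $\Gamma$. Lemma~\ref{lem:fitting} then yields a matrix $B$ and primitive idempotents $f_i\in\Gamma$ with sum $1$.

It remains to conjugate the $f_i$ to sums of block idempotents. The algebra $\bar\Lambda$ is a product of one or two matrix algebras over fields, and the $e_b$ map to its diagonal matrix units. Choosing bases of the images of the $\bar f_i$ gives a unit $\bar g\in\bar\Lambda$ and sums $\epsilon_i$ of block idempotents with $\bar g\bar f_i=\bar\epsilon_i\bar g$. Lift $\bar g$ to $g_0\in\Lambda$ and put
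\[
g=\sum_i\epsilon_ig_0f_i .
\]
This element maps to $\bar g$, so it is a unit, and $gf_ig^{-1}=\epsilon_i$. To compute it, erase from $g_0B$ the entries whose row and column belong to different indices $i$, and multiply by $B^{-1}$.

In both cases Lemma~\ref{lem:pairs} then gives the components of the stabiliser.

\subsection{The Algorithm and its Run Time}

A \emph{median factor} of a composition series is a factor such that the parts before and after it each contain at most half of the bars. To \emph{cut $U$ at its median} is to choose the flag so that $U_2/U_1$ is such a factor.

\begin{algorithm}[\texttt{Stabilise}]\label{alg:stab}\ \\
\texttt{Input:} An instance $(\Lambda,V,U,C)$.
\begin{enumerate}
\item If $T=0$, return $g=1$ and the stabiliser, without merging blocks.
\item Compute composition series of $U$ and $W$.
\item If $\max(u,w)>8\tau\min(u,w)$, the call is \emph{unbalanced}. If a factor of the longer side has more than half of its bars, use \texttt{Trim}. Otherwise use \texttt{Cut}, cutting the longer side at its median and leaving the other side whole.
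\item Otherwise the call is \emph{balanced}. If both sides are simple, use \texttt{Simple}. If not, use \texttt{Cut}, cutting both sides at their medians.
\end{enumerate}
\end{algorithm}

\begin{example}
Let $T$ be a one-parameter presentation with distinct degrees, and let $\Lambda$ be the algebra of admissible row and column operations. A window with simple sides is a single entry. In case (i) it is cleared with the help of an earlier pivot, and in case (ii) it becomes a pivot. The algorithm is then recursive Gaussian elimination.
\end{example}

From now on the input is $r$-thin.

\begin{lemma}\label{lem:inherit}
Every instance in the recursion is $r$-thin, and every block has thickness at most $r$ on each side. Along any path of the recursion, the degrees of the field extensions have product at most $r^2$.
\end{lemma}
\begin{proof}
The stabiliser of the current $C$ is conjugate to $\Gamma$ and contained in the current algebra. So the claim on blocks follows from (I1). In \texttt{Cut}, this stabiliser maps into that of the recursive instance, and (I1) applies again. The same holds for $\Gamma\subset\Gamma\otimes D$ in \texttt{Simple}. In \texttt{Trim}, the new stabiliser is a corner algebra of the old one. Hence thinness is inherited.

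Let $\sigma(U)$ be the largest value of $\dim fS$, where $f\in\Gamma$ is primitive, $S$ is a composition factor of $U$, and the dimension is over the current ground field. Then $1\le\sigma(U)\le r$. By the Jordan--H\"older theorem, each composition factor in a recursive instance is a subquotient of one in its parent, after extending scalars where necessary. So the argument above shows that $\sigma(U)$ never increases.

Suppose we extend to the field $D$ of a simple $U$, of degree $\delta$. Then $U\otimes D$ is a sum of $\delta$ conjugate simple modules, and $f\in\Gamma$ has rank $(\dim fU)/\delta$ on each of them. So $\sigma(U)$ drops by a factor of at least $\delta$. The same reasoning applies to $W$.
\end{proof}

The \emph{area} of a call is $uw$. The areas of its children sum to at most its own. The difficulty is that a median factor can fill almost a whole side and yet cease to be simple before its window is reached. Put $\eta=1/(16r)$. Call a step from a call to a child \emph{slow} if it is made by \texttt{Cut} and retains more than a fraction $1-\eta$ of the area.

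\begin{lemma}\label{lem:slow}
At most $O(r^2)$ consecutive steps are slow.
\end{lemma}
\begin{proof}
Let $v_0\to v_1\to\dots\to v_L$ be slow steps, and let $U^l,W^l$ be the sides of $v_l$. Every window of an unbalanced cut has at most half the area, as does every window of a balanced cut except $(2,2)$. So for $l<L$ the call $v_l$ is balanced, and $U^{l+1},W^{l+1}$ are its median factors. We call its other composition factors its \emph{rim}. The rim is not empty. By the \emph{blocks of $v_l$} we mean those at the start of that call.

Each median factor contains more than a fraction $1-\eta$ of its side. So a rim factor has fewer than $\eta\max(u,w)\le\frac12\min(u,w)$ bars, which is fewer than either median factor has. By (I3):
\begin{quote}
$(\dagger)$ No block of $v_l$ is visible both in the rim and in a median factor.
\end{quote}

Next consider a window that has just been processed, with $V'=U'\oplus C'$. Let $e$ be a sum of the new block idempotents that kills one side of this window. Then $eV'\subset C'$ or $eC'=0$. In both cases the whole corner algebra $e\Lambda e$ preserves $C'$, so this window does not change it. In particular, a block produced by a proper merge is visible on both sides of its window. Each window processed before $(2,2)$ has one side in the rim. We conclude:
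\begin{enumerate}[label=(\arabic*)]
\item If a block of $v_{l+1}$ was merged from several blocks of $v_l$, then one of these is visible in the rim of $v_l$.
\item Let $e$ be the sum of the idempotents of those blocks of $v_{l+1}$ that come from a single block of $v_l$. By $(\dagger)$, $e$ kills the rim of $v_l$, so $e\Lambda e$ is unchanged when $v_{l+1}$ begins. As $U^{l+1}$ was simple, $eU^{l+1}$ is zero or a simple $e\Lambda e$-module. Hence $e$ acts nontrivially on at most one composition factor of $U^{l+1}$ in the call $v_{l+1}$. The same holds for $W^{l+1}$.
\end{enumerate}

Give each block of $v_1$ mass $1$, and each block of $v_{l+1}$ the total mass of the blocks of $v_l$ from which it comes. Each side of $v_1$ consists of equal bars, so the blocks returned by $v_1$ have at most $2r$ bars. Every merge is passed up to $v_1$, so all masses are at most $2r$.

For $1\le l<L$, let $a_l$, $a'_l$ and $x_l$ be the smallest mass of a block of $v_l$ visible in $U^{l+1}$, in $W^{l+1}$ and in the rim, respectively. The numbers $a_l$ and $a'_l$ do not decrease. If every block visible in the rim of $v_{l+1}$ comes from a proper merge, then $x_{l+1}>x_l$ by (1). Otherwise the idempotent $e$ of (2) acts nontrivially on a rim factor of $v_{l+1}$, say one in $U^{l+1}$. Then $e$ kills the median factor $U^{l+2}$. So all blocks visible in $U^{l+2}$ come from proper merges, and $a_{l+1}>a_l$.

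The pair $(a_l+a'_l,x_l)$ therefore increases lexicographically. It takes at most $8r^2$ values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
The subroutines were shown to be correct above. By Lemma~\ref{lem:inherit} and Section~\ref{sec:block}, a call costs $r^{O(1)}\Ot((u+w)^\omega)$ operations in $\K$, apart from its recursive calls.

A path of the recursion contains at most $2\log_2r$ field extensions. Every other step that is not slow multiplies the area by at most $1-\eta$, so there are $O(r\log m)$ such steps. By Lemma~\ref{lem:slow}, the depth is $O(r^3\log m)$.

A balanced call satisfies $(u+w)^\omega\le32r\,m^{\omega-2}uw$, and the areas at each depth sum to at most $m^2$. So all balanced calls together cost $r^{O(1)}\Ot(m^\omega)$.

Consider an unbalanced call, say with $w\le u/8$, and let $u_i$ be the sizes of the $U$-sides of its children. For \texttt{Cut} we have $u_i\le u/2$ and
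\[
\sum_i(u_i+w)^2\le u^2/2+2uw+3w^2\le0.8u^2.
\]
For \texttt{Trim} we have $(5u/8+w)^2\le0.8u^2$. In both cases $\sum_i(u_i+w)^\omega\le0.8(u+w)^\omega$. So the cost bounds in a maximal subtree of unbalanced calls sum to at most five times the bound at its top. That top is the root or one of at most nine children of a balanced call, to which we charge it.

There are polynomially many calls, so all randomised steps succeed with high probability.
\end{proof}

\subsection{Decomposing Modules with Small Summands}

\begin{theorem}\label{thm:small}
Let $M$ be a minimal presentation of size $n$, in any number of parameters. If every indecomposable summand of the presented module has a presentation of size at most $s$, then $M$ can be decomposed in time $s^{O(1)}\Ot(n^\omega)$.
\end{theorem}
\begin{proof}
Take the vector spaces $U=\K^{|G|}$ and $W=\K^{|R|}$, the map $T=M$, and $\Lambda=\K^{G\times G}\times\K^{R\times R}$ with one block for each row and column. Then $\Gamma=\{(Q,P):QM=MP\}$ is the endomorphism algebra of the presentation. Its primitive idempotents cut out the indecomposable summands of $M$. Since $M$ is minimal, these are minimal presentations of the indecomposable summands of the module. So the instance is $s$-thin. Theorem~\ref{thm:core} gives $g=(Q,P)$ such that $QMP^{-1}$ is block diagonal with indecomposable blocks.
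\end{proof}

\begin{remark}
The proof works over any poset. It also applies to a module over any algebra, given by $t$ matrices of size $n\times n$, whose indecomposable summands have dimension at most $s$. Let the current centraliser act diagonally on $\K^n\oplus\K^n$ and let $C$ be the graph of the next matrix. Then $t$ calls decompose the module in time $t\,s^{O(1)}\Ot(n^\omega)$.
\end{remark}

\section{Decomposing Two-Parameter Modules with Thin Summands}\label{sec:two}

Now let $d=2$. Let $X$ be presented by a minimal matrix $M$ of size $n$, and let every indecomposable summand of $X$ have thickness at most $r$. Rename the first coordinates of the degrees as $1,\dots,t$. The vertical slices of $X$ form a diagram $0=X^0\to X^1\to\dots\to X^t$ of one-parameter modules, with the same endomorphisms as $X$.

\subsection{Strips}

A \emph{strip} on $[i,j]$ is a diagram $Y=(Y^i\to\dots\to Y^j)$ of one-parameter modules. We store it as a barcode for $Y^i$ together with \emph{new} generators and relations, whose first coordinates lie in $(i,j]$. Its \emph{weight} $\ell$ is the number of new generators and relations, and its \emph{size} is $m=\ell+|Y^i|$. Morphisms are stored as graded matrices on the generators.

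By (T1), in time $\Ot(m^\omega)$ we can compute a barcode of any slice $Y^k$, with matrices that convert between its bars and the generators. So we can restrict $Y$ to $[i,k]$ and to $[k,j]$. This divides the weight between the two halves and does not increase the size. For a barcode $E$, let $\underline E$ be the constant strip with value $E$.

\begin{lemma}\label{lem:const}
Let $Y$ be a strip of weight $\ell$ and size $m$ whose indecomposable summands have thickness at most $r$. In time $\Ot(m^\omega)$ we can compute an isomorphism $Y\cong Z\oplus\underline E$ and its inverse, where $Z$ has weight $\ell$ and size at most $(r+1)\ell$.
\end{lemma}
\begin{proof}
Compute the structure map $p\colon Y^i\to Y^j$ as a morphism of barcodes. For each bar $I$, let $p_I$ be the submatrix whose rows and columns are the copies of $I$. Choose a largest invertible submatrix of each $p_I$. Let $E\subset Y^i$ and $E'\subset Y^j$ be spanned by the chosen columns and rows.

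The composite $E\to Y^i\to Y^j\to E'$ is block triangular with invertible diagonal blocks, hence an isomorphism. So the map $\iota\colon\underline E\to Y$ has a retraction $\rho$, given on slices by $Y^k\to Y^j\to E'\cong E$. Put $Z=Y/\iota(\underline E)$, which is presented by deleting the rows of $E$. The quotient map and $\rho$ give the isomorphism. Its inverse is $\iota$ on $\underline E$ and $1-\iota\rho$ on the generators of $Z$.

The number of bars of $Z^i$ is
\[
\nu(Y)=|Y^i|-\sum_I\rank p_I .
\]
This is an isomorphism invariant of $Y$. It is additive and vanishes on constant strips. Consider an indecomposable summand $Y_a$ with a minimal presentation, in which $Y_a^i$ is given as a barcode and there are $\ell_a$ new relations. Since graded Betti numbers are additive, $\sum\ell_a\le\ell$. A new relation at height $y$ can be written using only new generators and bars that contain $y$, and there are at most $r$ such bars. The bars that occur in no new relation span a constant summand. Hence $\nu(Y_a)\le r\ell_a$ and $\nu(Y)\le r\ell$.
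\end{proof}

\subsection{Sampling Endomorphisms}

The \emph{boundary algebra} $\partial Y$ of a strip is the image of $\End(Y)$ in $\End(Y^i)\times\End(Y^j)$. We regard it as an algebra acting on $Y^i\oplus Y^j$.

Suppose $Y=Z\oplus\underline E$ and let $p\colon Z^i\to Z^j$ be the structure map. A morphism $\underline E\to Z$ is the same as a morphism $h\colon E\to Z^i$. A morphism $Z\to\underline E$ is the same as a morphism $h'\colon Z^j\to E$. So $\partial Y$ is the direct sum of $\partial Z$ and the three spaces
\begin{equation}\label{eq:const}
\{(h,ph)\},\qquad\{(h'p,h')\},\qquad\{(h'',h''):h''\in\End(E)\}.
\end{equation}

\begin{algorithm}[\texttt{Boundary}]\ \\
\texttt{Input:} A strip $Y$ on $[i,j]$, $i<j$, that is a direct summand of the restriction of $X$.\\
\texttt{Output:} Bases of bars for $Y^i$ and $Y^j$ in which $\partial Y$ is in block form.
\begin{enumerate}
\item Compute $Y\cong Z\oplus\underline E$ by Lemma~\ref{lem:const}.
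\item If $j=i+1$, put $W=Z^i$, $U=Z^j$ and $T=p$. Let $\Lambda=\End(W)\times\End(U)$, with one block for each bar.
\item Otherwise let $k=\lfloor(i+j)/2\rfloor$ and call \texttt{Boundary} on the restrictions $Z'$ and $Z''$ of $Z$ to $[i,k]$ and $[k,j]$. Put
\[
W=Z^i\oplus Z^k,\qquad U=Z^k\oplus Z^j,\qquad\Lambda=\partial Z'\times\partial Z''.
\]
Let $T$ be zero on $Z^i$ and the identity between the two copies of $Z^k$, written in the two bases just returned.
\item Call \texttt{Stabilise} on $U\oplus W$ and the graph of $T$. Change bases by the resulting unit, so that the stabiliser $\Gamma$ is in block form. Compute its image $\partial Z$ on $Z^i\oplus Z^j$.
\item For each bar of $E$, add a block consisting of its two copies, and add the components \eqref{eq:const}.
\end{enumerate}
\end{algorithm}

\begin{proposition}\label{prop:sample}
A uniformly random endomorphism of $X$ can be computed, as a graded matrix on the generators, in time $r^{O(1)}\Ot(n^\omega)$.
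\end{proposition}
\begin{proof}
Run \texttt{Boundary} on $X$, as a strip on $[0,t]$. By the Krull--Schmidt theorem, all indecomposable summands of all strips that occur have thickness at most $r$.

In step 2 we have $\Gamma=\End(Z)$. An endomorphism of $Z$ in step 3 is a pair of endomorphisms of $Z'$ and $Z''$ that agree on $Z^k$. So there $\Gamma$ is the image of $\End(Z)$ on $W\oplus U$. In both cases, (I1) and (I2) show that the instance is $2r$-thin. The unit returned lies in $\Lambda$, so it changes the bases of the individual slices separately. By (I2), the image $\partial Z$ is in block form. The map $p$ commutes with its idempotents, so the spaces \eqref{eq:const} split according to the blocks. This proves that \texttt{Boundary} is correct.

By Theorem~\ref{thm:core}, a call on a strip of size $m$ costs $r^{O(1)}\Ot(m^\omega)$, apart from its recursive calls. The root has size $n$. By Lemma~\ref{lem:const}, both children of a call of weight $\ell$ have size at most $(r+1)\ell$. There are $O(\log n)$ levels, and on each level the weights sum to at most $n$. So the total cost is $r^{O(1)}\Ot(n^\omega)$.

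We now show recursively how to choose a uniformly random endomorphism of $Y$ with a prescribed image in $\partial Y$. Its components involving $\underline E$ are determined by \eqref{eq:const}. For the component in $\End(Z)$, choose a uniformly random preimage in $\Gamma$ by Lemma~\ref{lem:pairs}. At a leaf this is the required endomorphism. Otherwise it prescribes elements of $\partial Z'$ and $\partial Z''$, which we lift independently. The first lift gives the images of the generators of $Z$ with first coordinate at most $k$. The second gives the images of the others, once the bars of $Z^k$ are rewritten in terms of generators.

Each choice is uniform in a fibre of a surjective linear map, so the result is uniform. The cost per call is as before. We start this procedure at a uniformly random element of $\partial X$.
\end{proof}

\subsection{From Endomorphisms to Presentations}

\begin{theorem}\label{thm:main}
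Let $M$ be a minimal presentation of size $n$ of a two-parameter persistence module over a finite field. Let $r$ be the largest thickness of an indecomposable summand. Then, without knowing $r$, we can decompose $M$ and compute the thickness of every summand in time $r^{O(1)}\Ot(n^\omega)$.
\end{theorem}
\begin{proof}
\emph{Idempotents.}
Let $\Gamma=\{Q\in\K^{G\times G}:Q(\im M)\subset\im M\}$. It surjects onto $\End(X)$, and the kernel is nilpotent because $\im M\subset\m A^G$. So Proposition~\ref{prop:sample} supplies elements of $\Gamma$ that are uniform modulo the radical. Lemma~\ref{lem:fitting} gives primitive idempotents $f_b=B_bB'_b$ with sum $1$. Here $B_b$ consists of $n_b$ columns of $B$, and $B_b'$ of the corresponding rows of $B^{-1}$. The summands $X_b=f_bX$ are indecomposable.

\emph{Generators.}
Sort the generators lexicographically by degree, and select the first column basis of $B'_b$. The module $f_bA^G$ is graded free and is generated by the columns of $f_b$. The columns preceding a degree $\alpha$ span the same $\K$-space as the basis elements preceding $\alpha$. So the selected columns of $f_b$ of degree $\alpha$ form a basis of $(f_bA^G/\m f_bA^G)_\alpha$. By Nakayama's lemma, the selected columns form a homogeneous basis of $f_bA^G$.

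Finding them costs $\Ot(nn_b^{\omega-1})$, hence $\Ot(n^\omega)$ for all $b$. In a suitable order they form an invertible matrix in $\K^{G\times G}$. Let $Q$ be its inverse. Since each $f_b$ preserves $\im M$, the submodule $\im(QM)$ is the direct sum of its projections to the row blocks. So the rows of $QM$ in block $b$ present $X_b$, possibly with redundant columns.

\emph{Relations.}
Fix $b$, and let $s_b$ be the size of a minimal presentation of $X_b$. Process its generators and its at most $n$ columns in lexicographic order of degree, taking generators first in case of ties. Keep a column only if it is nonzero in the module presented so far. The columns kept form a minimal set of relations.

To perform the test, store the current vertical slice of that module. It changes at no more than $s_b$ heights. We store the vector spaces at these heights, the maps between consecutive ones, and each generator as a vector at its own height. Suppose the current degree is $(x,y)$. Below height $y$ the slice agrees with $X_b$. At a height $y'\ge y$ it is spanned by the images of $(X_b)_{(x-1,y')}$ and $(X_b)_{(x,y-1)}$ and by at most $r$ generators of degree $(x,y)$. So all stored spaces have dimension at most $3r$.

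Evaluating a column, adding a generator and dividing out a relation each take one upward pass through the slice, at cost $r^{O(1)}s_b$. The total over all $b$ is $r^{O(1)}n^2$. After the last item with a given first coordinate, the stored slice is that of $X_b$. So we also obtain the thickness.
\end{proof}

\subsection{Interval-Decomposability, Isomorphism and Optimality}

\begin{corollary}\label{cor:interval}
Consider two-parameter modules given by minimal presentations of size at most $n$.
\begin{enumerate}[label=(\alph*)]
\item In time $\Ot(n^\omega)$ we can decide whether a module is interval-decomposable, and decompose it if so.
\item If all indecomposable summands of $X$ and $Y$ have thickness at most $r$, then we can decide whether $X\cong Y$ in time $r^{O(1)}\Ot(n^\omega)$.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) In two parameters, the indecomposables of thickness one are exactly the interval modules \cite{ABENY}. Run the algorithm of Theorem~\ref{thm:main} for as long as its bound for $r=1$ allows. Accept if it finishes and all summands have thickness one.

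(b) Decompose both modules. Draw $O(\log n)$ random endomorphisms of $X\oplus Y$, in the resulting block diagonal presentation. Consider two summands with the same generator degrees. If they are isomorphic, the non-isomorphisms between them form a proper subspace. So each of the two matrix blocks between them is invertible with probability at least $1/2$. Conversely, invertible blocks in both directions give surjections in both directions, hence an isomorphism. Testing all pairs costs $\Ot(n^\omega)$ per sample, by the estimate in Lemma~\ref{lem:pairs}. We then compare the multiplicities.
\end{proof}

\begin{proposition}\label{prop:lower}
Inverting an $n\times n$ matrix reduces, in time $O(n^2)$, to decomposing a two-parameter presentation of size $2n$ whose summands are intervals with one generator and one relation.
\end{proposition}
\begin{proof}
Let $M$ be invertible. Give every row the degree $(0,0)$, and column $j$ the degree $\beta_j=(j,n+1-j)$. This is a minimal presentation of $\bigoplus_jA/(x^{\beta_j})$. In a decomposition $(Q,M')$, the matrix $M'$ has exactly one nonzero entry in each row and column. The $\beta_j$ are pairwise incomparable, so $\im(QM)=\im M'$ forces $QM$ to have the same support as $M'$. Its nonzero entries are $n$ inner products, and $M^{-1}=(QM)^{-1}Q$ is obtained by scaling and permuting the rows of $Q$.
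\end{proof}

The product of two $n\times n$ matrices can be read off the inverse of a $3n\times3n$ unitriangular matrix. So the exponent of $n$ in Theorems~\ref{thm:small} and~\ref{thm:main} cannot be lowered without faster matrix multiplication.

\section{Conclusion}

For two-parameter modules whose indecomposable summands have thickness $n^{o(1)}$, decomposition has the same exponent as matrix multiplication. The cost beyond that of a barcode computation is governed by the thickness of the summands, and neither their size nor repeated degrees add to it.

For three or more parameters our bound requires small summands. We do not know whether thin summands suffice there, even for intervals, since Lemma~\ref{lem:sparse} is specific to one-parameter slices. It would also be useful to find the best power of $r$. The algorithms have not been implemented, and it remains to be seen whether a version for sparse matrices can compete with \textsc{aida}.

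\end{document}
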